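\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\journalname{}
\begin{document}

\title{A Lower Bound for the Number of Limit Cycles Bifurcating from Centers of Complex Polynomial Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Limit Cycles from Centers of Vector Fields in $\C$}
\institute{}
\maketitle

\begin{abstract}
For every degree $d\geq 7$, it is proved that some complex polynomial vector field has a center from which $d^2+3d-9$ limit cycles bifurcate under real polynomial perturbations of the same degree. This is two less than the maximal local cyclicity conjectured by Gin\'e. For a generic complex polynomial center of degree $d\geq4$, the space of first-order Melnikov functions is shown to have dimension exactly $d^2+d-1$.
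\subclass{MSC 34C07 \and MSC 34C23 \and MSC 34C08 \and MSC 37F75}
\end{abstract}

\section{Introduction}

A center can give birth to many limit cycles at once, and counting them is the local form of Hilbert's 16th problem. This paper studies the centers at $z=0$ of the complex polynomial vector fields
\begin{equation}\label{objects}
\dot z=P(z)=iz+a_2z^2+\dots+a_dz^d,\qquad z\in\C,\quad a_d\neq0,
\end{equation}
under the perturbations
\begin{equation}\label{perturbed}
\dot z=P(z)+\epsilon R(z,\bar z),\qquad R\in\C[z,w],\quad \deg R\leq d .
\end{equation}
Every real planar polynomial system of degree at most $d$ can be written in the form \eqref{perturbed}. The \emph{cyclicity} of an equilibrium point is the supremum of the numbers of limit cycles that appear arbitrarily close to it under arbitrarily small perturbations of degree at most $d$. Let $\MM(d)$ be the supremum of the cyclicities of all centers and foci with non-real eigenvalues in degree $d$.

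Bautin \cite{Bau} proved that $\MM(2)=3$. On the basis of a count of parameters, Gin\'e \cite{Gin} conjectured that $\MM(d)=d^2+3d-7$ for $d\geq 3$. After twelve limit cycles were found in the cubic case \cite{YT}, the conjectured value was raised by one \cite{GGT}. The evidence comes from computer algebra, one degree at a time. The lower bounds obtained in \cite{YT,GGT,GT,BBT} for $d=3,\dots,9$ are
\[
12,\quad 21,\quad 33,\quad 48,\quad 61,\quad 76,\quad 88 .
\]
Closest to the present work, Liang and Torregrosa \cite{LT} computed that the center $\dot z=iz+z^2+\dots+z^d$ has cyclicity at least $d^2+d-2$ for $4\leq d\leq13$. For arbitrary $d$, the best bound we know of is $d^2-2$, which comes from Movasati's work on logarithmic foliations \cite{Mov}. The aim of this paper is to prove, in every degree, a bound that differs from the conjectured value by a constant. We do not reach the conjectured value, and we prove no upper bound for $\MM(d)$.

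The main tool is the deformation in rectifying coordinates that Dias \cite{Dias} used to describe homoclinic bifurcations; it builds on \cite{DES,BD,DT}. The lengths of the homoclinic separatrices in a chain are allowed to become complex while the gluing of the zones is kept, and the geometry is read from the partial sums of these lengths. We apply this to the chain that bounds a center zone. The lengths locate the poles, and the partial sums the growth rates, of the Taylor coefficients of the Melnikov function. Since the lengths can be prescribed, so can the linear relations between Melnikov functions.

Other ingredients also have precedents. Melnikov integrals of holomorphic centers were computed in linearizing coordinates in \cite{CJ,GGJ}. Finding a component of the center variety from the vanishing of such integrals goes back to Ilyashenko \cite{Ily}. The use of the parameters of a family of centers to gain further limit cycles is due to Christopher \cite{Chr}.

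Section \ref{prelims} recalls the Melnikov function, and Section \ref{deformations} constructs the vector fields to be perturbed. Section \ref{independence} proves an independence property of their Fourier coefficients. Section \ref{kernel} characterizes the perturbations whose Melnikov function vanishes and proves the first main theorem:

\medskip\noindent\textbf{Theorem \ref{generic}} \emph{(informally) For every $d\geq4$, a generic center \eqref{objects} has exactly $d^2+d-1$ independent Melnikov functions, and cyclicity at least $d^2+d-2$.}

\medskip\noindent Section \ref{resonance} breaks a resonance between the equilibrium points to obtain the second:

\medskip\noindent\textbf{Theorem \ref{main}} \emph{For every $d\geq7$ there is a center \eqref{objects} of cyclicity at least $d^2+3d-9$. In particular, $\MM(d)\geq d^2+3d-9$.}

\medskip\noindent This improves the bounds quoted above for every $d\geq8$. For $d=8,9,10$ it gives $79,99,121$ in place of $76,88,108$.

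\section{Preliminaries}\label{prelims}

Throughout, $d\geq4$ and $\nu=d-1$. For a polynomial $A$, we write $\bar A$ for the polynomial with conjugated coefficients.

\paragraph{Equilibrium points} When the zeros of $P$ are simple, they are denoted $z_0=0,z_1,\dots,z_{d-1}$. We define the \emph{multipliers} $\mu_j$ by $P'(z_j)=i\mu_j$, so that $\mu_0=1$.

\paragraph{Rectifying coordinates} The coordinate $t=\int dz/P(z)$ turns \eqref{objects} into $\dot t=1$. Its inverse $u$ satisfies $u'=P(u)$ and is normalized by
\[
u(t)=e^{it}+u_2e^{2it}+u_3e^{3it}+\cdots .
\]
The series converges for large $\im t$, and each $u_m$ is a polynomial in $a_2,\dots,a_d$. For a rational function $A(z)$, let $A[m]$ be the coefficient of $e^{imt}$ in $A(u(t))$. Differentiating in $t$ gives
\begin{equation}\label{derivative}
(PA')[m]=im\,A[m].
\end{equation}
For a polynomial $F=\sum F_{kl}z^kw^l$, put
\[
\langle F\rangle_m=\sum_{k,l}F_{kl}\;z^k[m]\;\overline{z^l[m]} .
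\]

\paragraph{The Melnikov function} Write $t=x+iy$ and $h=e^{-2y}$. The periodic orbits near the center are the circles $y=\text{const}$. System \eqref{perturbed} reads $\dot t=1+\epsilon R/P$, so its return map is $y\mapsto y+2\pi\epsilon M_{P,R}(h)+O(\epsilon^2)$, where
\[
M_{P,R}(h)=\frac1{2\pi}\int_0^{2\pi}\im\frac{R(u,\bar u)}{P(u)}\,dx,\qquad u=u(x+iy).
\]
For $A=z^k/P$ and $B=z^l$, Parseval's formula gives
\begin{equation}\label{parseval}
\frac1{2\pi}\int_0^{2\pi}A(u)\overline{B(u)}\,dx=\sum_{m\geq0}A[m]\,\overline{B[m]}\,h^m .
\end{equation}
Hence $M_{P,R}(h)$ is real-linear in $R$ and real-analytic in $(P,R,h)$ near $h=0$. Its Taylor coefficients are polynomials in the $a_k$ and $\bar a_k$. If $R$ depends only on $z$, then $M_{P,R}$ is constant. In particular, $M_{P,z}=-1$.

\paragraph{Counting limit cycles} We will use the following standard way of passing from linear algebra to limit cycles.

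\begin{lemma}\label{count}
Let $L$ be an $N$-dimensional real vector space of germs of analytic functions at $h=0$. Suppose that every element of $L$ is, for small $h>0$, a pointwise limit of functions $M_{P_n,R_n}$, with $P_n\to P$ of the form \eqref{objects}. Then the center of $P$ has cyclicity at least $N-1$.
\end{lemma}

\begin{proof}
Choose a basis $f_1,\dots,f_N$ of $L$ with increasing orders of vanishing and positive leading coefficients. Take $f=\sum c_kf_k$, with alternating signs and $|c_1|\ll\dots\ll|c_N|$. Then $f$ alternates in sign at points $0<h_1<\dots<h_N$, which can be taken as small as we wish. The same holds for $M_{P_n,R_n}$ when $n$ is large. It then holds for the displacement function of $P_n+\epsilon R_n$ when $\epsilon$ is small. This function is analytic, so it has at least $N-1$ isolated zeros in $(h_1,h_N)$. \qed
\end{proof}

\section{Deformations in Rectifying Coordinates}\label{deformations}

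Consider a center zone bounded by a chain of $d-1$ homoclinic separatrices, each of which also bounds a second center zone. The lengths $\tau_j$ of the separatrices are positive and add up to $2\pi$. Following \cite{Dias}, we keep the gluing and let the $\tau_j$ become complex; they are then called \emph{pseudo-invariants}. We need large deformations, so the construction is given in full.

\subsection{Star Vector Fields}

Let $\tau_1,\dots,\tau_{d-1}$ be complex numbers with positive real parts and sum $2\pi$. The \emph{ends} are the partial sums
\[
t_0=0,\qquad t_j=\tau_1+\dots+\tau_j,\quad j=1,\dots,d-2 .
\]
Let $Z$ be the cylinder $\C/2\pi\Z$, slit along the downward rays $t_j-i[0,\infty)$, and let $\omega=e^{2\pi i/\nu}$.

\begin{proposition}\label{star}
There is a vector field \eqref{objects} with simple zeros such that:
\begin{enumerate}
\item $\mu_j=-2\pi/\tau_j$ for $j=1,\dots,d-1$;
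\item $u$ extends holomorphically to $Z$, continues analytically across either side of each open slit, and is bounded as $\im t\to-\infty$;
\item for small $s$ with $|\arg s|\leq\pi$, the function $u(t_j+is)$ is a convergent Laurent series in $s^{1/\nu}$ with leading term $c\,\omega^js^{-1/\nu}$, where $c\neq0$ does not depend on $j$.
\end{enumerate}
\end{proposition}

We call it the \emph{star vector field} with pseudo-invariants $\tau_1,\dots,\tau_{d-1}$.

\begin{proof}
Put $t_{d-1}=2\pi$. Below the segment $[t_{j-1},t_j]$ lies a half-strip bounded by two slits. Glue its sides by the translation $t\mapsto t+\tau_j$. This identifies all the ends to one point of total angle $2\pi\nu$. Add one point at the top of $Z$ and one at the bottom of each half-strip.

The result is a compact Riemann surface on which $dt$ has $d$ simple poles and one zero, of order $d-2$. It is therefore a sphere. Place the zero at $\infty$ and the top point at $0$. Then $dt=dz/P(z)$ for a polynomial $P$ of degree $d$ with simple zeros. The functions $e^{it}$ and $e^{-2\pi it/\tau_j}$ are local coordinates at the added points. This gives $P'(0)=i$ and item 1. After rescaling $z$, the map from $Z$ to the sphere is $u$, which gives item 2.

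Near $z=\infty$ we have $t-t_j\sim-1/(\nu a_dz^{\nu})$. So $u(t_j+is)$ has an expansion as in item 3, with a leading coefficient $c_j$ satisfying $c_j^\nu=i/(\nu a_d)$, and $c_j$ determines the expansion. The $\nu$ curves $u(t_j+is)$, $s>0$, are disjoint and run from $\infty$ to $0$, so each of the $\nu$ possible values of $c_j$ occurs once. Near $0$ these curves are in counterclockwise order, hence also near $\infty$. Thus $c_j=c_0\omega^j$. \qed
\end{proof}

The next lemma is the infinitesimal form of the fact that pseudo-invariants are local parameters \cite{Dias,DT}.

\begin{lemma}\label{free}
Let $P$ have simple zeros. The derivatives of $\mu_1,\dots,\mu_{d-2}$ along $P+\eta\dot P$ at $\eta=0$ can be prescribed arbitrarily by a choice of $\dot P\in\operatorname{span}_\C(z^2,\dots,z^d)$.
\end{lemma}

\begin{proof}
The derivative of $1/P'(z_j)$ is minus the residue of $\dot P/P^2$ at $z_j$. This function is regular at $0$ and is $O(z^{-d})$ at $\infty$. If its residues at $z_1,\dots,z_{d-2}$ vanish, then so does the last one. In that case $\dot P/P^2=(S/P)'$ for a polynomial $S$ with $\deg S\leq1$ and $S(0)=0$. So the linear map from $\C^{d-1}$ to $\C^{d-2}$ in question has a kernel of dimension at most one, and it is onto. \qed
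\end{proof}

\subsection{Separated Ends}

\begin{definition}\label{separated}
A pair $(j,j')$, $0\leq j,j'\leq d-2$, is \emph{isolated} if no other pair gives the same value of $t_j-\overline{t_{j'}}$ modulo $2\pi$. A star vector field is \emph{separated} if every residue class modulo $\nu$ contains $j+j'$ for some isolated pair $(j,j')$.
\end{definition}

\paragraph{Example 1 - No Resonance} Choose the $\tau_j$ so that $t_1,\dots,t_{d-2}$, their conjugates, and $2\pi$ are linearly independent over $\Q$. All pairs are isolated, so the vector field is separated. The multipliers are distinct, and $\mu_j=\bar\mu_k$ only for $j=k=0$.

\paragraph{Example 2 - One Large Resonance} Let $d\geq7$ and $a=d-3$. Choose $\tau$ with $0<\re\tau<2\pi/(a+1)$ so that $\tau$, $\bar\tau$ and $2\pi$ are linearly independent over $\Q$. Put
\[
\tau_1=\dots=\tau_a=\tau,\qquad \tau_{a+1}=\bar\tau,\qquad \tau_{a+2}=2\pi-a\tau-\bar\tau .
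\]
The ends are $t_j=j\tau$ for $j\leq a$, and $t_{a+1}=a\tau+\bar\tau$. We have $t_j-\overline{t_{j'}}=x\tau-x'\bar\tau$, where
\[
(x,x')=\begin{cases}
(j,j')& j\leq a,\ j'\leq a,\\
(a,j'-1)& j=a+1,\ j'\leq a,\\
(j-1,a)& j\leq a,\ j'=a+1,\\
(a-1,a-1)& j=j'=a+1.
\end{cases}
\]
Hence all pairs with $j\leq a-1$ and $j'\leq a-2$ are isolated. Their sums $j+j'$ take $2a-2$ consecutive values. Since $2a-2\geq a+2=\nu$, the vector field is separated.

With $\mu=-2\pi/\tau$, the multipliers are
\[
\mu_0=1,\qquad \mu_1=\dots=\mu_a=\mu,\qquad \mu_{a+1}=\bar\mu,\qquad \mu_{a+2}=-2\pi/\tau_{a+2}.
\]
The five numbers $1,\mu,\bar\mu,\mu_{a+2},\bar\mu_{a+2}$ are distinct.

\section{Separated Ends Give Independent Fourier Coefficients}\label{independence}

Let $W$ be the complex span of the monomials $z^kw^l$ with $1\leq k,l\leq\nu$.

\begin{proposition}\label{indep}
Let $P$ be a separated star vector field, and let $F(m)$ be a rational function of $m$ with values in $W$. If $\langle F(m)\rangle_m=0$ for all large integers $m$, then $F=0$.
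\end{proposition}

The idea of the proof is that each pair of ends contributes its own exponential to $\langle F(m)\rangle_m$. The contribution of an isolated pair must vanish by itself, and its leading term is one discrete Fourier coefficient of the leading part of $F$.

\begin{proof}
\emph{The contribution of one end.} Let $1\leq k\leq\nu$ and $m\geq1$. The coefficient $z^k[m]$ is the mean of $u^ke^{-imt}$ over a horizontal circle high in $Z$. By item 2 of Proposition \ref{star}, the circle can be pushed down onto contours around the slits. This gives
\[
z^k[m]=\sum_{j=0}^{d-2}e^{-imt_j}L_{jk}(m),\qquad L_{jk}(m)=\frac1{2\pi i}\int u(t_j+is)^ke^{ms}\,ds,
\]
where the integral is over a Hankel contour around the negative real axis. By item 3 and Watson's lemma for loop integrals \cite[Chapter 4]{Olv},
\begin{equation}\label{leading}
L_{jk}(m)\sim\frac{c^k\omega^{jk}}{\Gamma(k/\nu)}\,m^{k/\nu-1},\qquad m\to+\infty .
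\end{equation}

Let $\mathcal A$ be the space of complex-valued functions on $[0,\infty)$ that have at most polynomial growth, are real-analytic on $(0,\infty)$, and are given near $0$ by a convergent power series in $y^{1/\nu}$. This space contains the constants and is closed under conjugation and convolution. A non-zero element of $\mathcal A$ has a non-zero series at $0$. So, by Watson's lemma, its Laplace transform is asymptotic to a non-zero multiple of a power of $m$.

Collapse the Hankel contour onto the axis. The term $s^{-1}$, which occurs only for $k=\nu$, contributes a constant. All other exponents exceed $-1$, and the rest of $L_{jk}$ is the Laplace transform of the jump of $u^k/2\pi i$ across the slit. Integrating the jump once shows that $L_{jk}(m)/m$ is the Laplace transform of an element of $\mathcal A$.

\emph{Separating the pairs.} Multiplying $F$ by a scalar rational function, we may assume that its entries $F_{kl}$ are polynomials in $1/m$ divisible by $1/m^2$. Then each function
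\[
G_{jj'}(m)=\sum_{k,l}F_{kl}(m)L_{jk}(m)\overline{L_{j'l}(m)}
\]
is the Laplace transform of an element of $\mathcal A$. For $\xi\in\C/2\pi\Z$, let $G_\xi$ be the sum of the $G_{jj'}$ with $t_j-\overline{t_{j'}}=\xi$. The hypothesis says that
\[
\sum_\xi e^{-im\xi}G_\xi(m)=0\qquad\text{for all large integers }m .
\]
Suppose that some $G_\xi$ is not identically zero. Among such $\xi$, keep those with the largest $\im\xi$, and among these keep those for which $G_\xi$ has the largest exponent of $m$. Dividing by their common size gives $\sum b_\xi e^{-im\re\xi}\to0$, with $b_\xi\neq0$ and with frequencies that are distinct modulo $2\pi$. This is impossible, because the squared modulus of this sum has mean value $\sum|b_\xi|^2$. Therefore $G_{jj'}=0$ for every isolated pair.

\emph{The leading terms.} Suppose that $F\neq0$. For each non-zero entry write $F_{kl}\sim f_{kl}m^{e_{kl}}$, with $f_{kl}\neq 0$ and $e_{kl}\in\Z$. Let $E$ be the set of $(k,l)$ for which $e_{kl}+(k+l)/\nu$ is largest. On $E$, the sum $k+l$ has a constant residue $n$ modulo $\nu$. In particular, each $k$ occurs at most once in $E$. By \eqref{leading}, the coefficient of the top power of $m$ in $G_{jj'}$ is
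\[
\sum_{(k,l)\in E}g_k\,\omega^{jk-j'l}=\omega^{-j'n}\sum_{(k,l)\in E}g_k\,\omega^{(j+j')k},\qquad
g_k=\frac{f_{kl}\,c^k\bar c^{\,l}}{\Gamma(k/\nu)\Gamma(l/\nu)}\neq0 .
\]
It vanishes for every isolated pair, hence for every value of $j+j'$ modulo $\nu$. Inverting the discrete Fourier transform gives $g_k=0$, a contradiction. \qed
\end{proof}

\section{Characterization of the Perturbations with Vanishing Melnikov Function}\label{kernel}

Let $\RR$ be the space of polynomials $R(z,w)$ of degree at most $d$ that are divisible by $w$ and have no term $w^d$. Then
\[
\dim_\R\RR=2(2+3+\dots+d)=d^2+d-2 .
\]
Every perturbation is the sum of an element of $\RR$, a polynomial in $z$, and a complex multiple of $R_\flat=\bar P(w)-P'(z)w$. Along a periodic orbit, $R_\flat/P$ is the time derivative of $\bar z/P(z)$, so the multiples of $R_\flat$ have vanishing Melnikov function. Therefore the Melnikov functions of $P$ are the sums of a constant and a function $M_{P,R}$ with $R\in\RR$. By \eqref{parseval}, the latter vanish at $h=0$.

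\subsection{The Taylor Coefficients}

Assume that $P$ has simple zeros. For $R\in\RR$, partial fractions give
\begin{equation}\label{partial}
\frac{R(z,w)}{P(z)}=\sum_{j=0}^{d-1}\frac{r_j(w)}{z-z_j},\qquad r_j(w)=\frac{R(z_j,w)}{P'(z_j)} .
\end{equation}
Let $q_j(z)$ be the polynomial part of $P(z)/(z-z_j)^2$ with its constant term deleted. Expanding in powers of $1/z$ gives
\begin{equation}\label{qj}
q_j(z)=\sum_{b=0}^{d-3}z_j^{\,b}\,e_b(z),
\end{equation}
where $e_b$ consists of the terms of positive degree in $(b+1)P(z)/z^{b+2}$. Since $\deg e_b=d-2-b$, the $e_b$ are linearly independent. By the Vandermonde determinant, \emph{any $d-2$ of the $q_j$ are linearly independent.}

Define a rational function of $m$, with values in $W$, by
\begin{equation}\label{H}
H_{P,R}(m)=\sum_{j=0}^{d-1}\left(\frac{q_j(z)\,r_j(w)}{m+\mu_j}+\frac{\bar r_j(z)\,\bar q_j(w)}{m+\bar\mu_j}\right).
\end{equation}

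\begin{lemma}\label{taylor}
Let $R\in\RR$, and let $m\geq1$ be an integer different from all the $-\mu_j$. The coefficient of $h^m$ in $M_{P,R}$ is $\frac12\langle H_{P,R}(m)\rangle_m$.
\end{lemma}

\begin{proof}
For $A=1/(z-z_j)$ we have $PA'=-i\mu_jA-q_j+\text{const}$. By \eqref{derivative}, it follows that $A[m]=i\,q_j[m]/(m+\mu_j)$. By \eqref{parseval} and \eqref{partial}, the required coefficient is
\[
\im\sum_j\frac{i\,\langle q_j(z)r_j(w)\rangle_m}{m+\mu_j}=\re\sum_j\frac{\langle q_j(z)r_j(w)\rangle_m}{m+\mu_j}.
\]
The conjugate of $\langle q_j(z)r_j(w)\rangle_m$ is $\langle\bar r_j(z)\bar q_j(w)\rangle_m$, which gives the formula. \qed
\end{proof}

For a separated star vector field and $R\in\RR$, Proposition \ref{indep} now shows that $M_{P,R}=0$ implies $H_{P,R}=0$.

\subsection{Resonant Matrices}

\begin{definition}\label{resonant}
A complex matrix $(c_{jk})_{0\leq j,k\leq d-1}$ is \emph{resonant} if
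\begin{enumerate}
\item $c_{kj}=-\overline{c_{jk}}$, and $c_{jk}=0$ unless $\mu_j=\bar\mu_k$; and
\item $\sum_{j,k}c_{jk}F(z_j,\bar z_k)=0$ for every polynomial $F$ of degree at most $d-4$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{characterization}
Suppose that no $d-1$ of the multipliers are equal. The formula $r_j=\sum_kc_{jk}\bar q_k$ defines a real-linear bijection between the resonant matrices and the $R\in\RR$ with $H_{P,R}=0$.
\end{proposition}

\begin{proof}
The function $H_{P,R}$ vanishes if and only if all its residues do, that is,
\begin{equation}\label{residue}
\sum_{\mu_j=\lambda}q_j(z)r_j(w)+\sum_{\bar\mu_k=\lambda}\bar r_k(z)\bar q_k(w)=0\qquad\text{for all }\lambda\in\C.
\end{equation}
The $q_j$ in the first sum are independent, and so are the $\bar q_k$ in the second. Hence \eqref{residue} implies that $r_j=\sum_kc_{jk}\bar q_k$, for unique numbers $c_{jk}$ that vanish unless $\mu_j=\bar\mu_k$. For $r_j$ of this form, the left side of \eqref{residue} is $\sum(c_{jk}+\overline{c_{kj}})q_j(z)\bar q_k(w)$, summed over $\mu_j=\bar\mu_k=\lambda$. So \eqref{residue} is equivalent to item 1 of Definition \ref{resonant}.

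Given such $r_j$, formula \eqref{partial} defines a polynomial $R$ that is divisible by $w$ and has no term $w^d$. It remains to decide when $\deg R\leq d$. By \eqref{qj},
\[
\frac{R}{P}=\sum_{s\geq0}\sum_{b=0}^{d-3}\Big(\sum_{j,k}c_{jk}z_j^{\,s}\bar z_k^{\,b}\Big)\frac{\bar e_b(w)}{z^{s+1}} .
\]
We have $\deg R\leq d$ if and only if, for each $s$, the coefficient of $z^{-s-1}$ has degree at most $s+1$ in $w$. The $\bar e_b$ have the distinct degrees $d-2-b$. So this holds if and only if the inner sum vanishes whenever $s+b\leq d-4$, which is item 2. \qed
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{generic}
Let $d\geq4$. For $(a_2,\dots,a_d)$ outside a proper real algebraic subset of $\C^{d-1}$, the functions $M_{P,R}$ with $\deg R\leq d$ form a real vector space of dimension $d^2+d-1$. The center of such a $P$ has cyclicity at least $d^2+d-2$.
\end{theorem}

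\begin{proof}
The dimension is at most $1+\dim_\R\RR=d^2+d-1$. In Example 1, a resonant matrix has only the entry $c_{00}$, and $F=1$ shows that $c_{00}=0$. By Lemma \ref{taylor} and Propositions \ref{indep} and \ref{characterization}, the map $R\mapsto M_{P,R}$ is injective on $\RR$. So the upper bound is attained in this example. Some minor of order $d^2+d-1$ in the matrix of Taylor coefficients is therefore a non-zero polynomial in the $a_k$ and $\bar a_k$. This proves the first statement, and Lemma \ref{count} gives the second. \qed
\end{proof}

\begin{corollary}
Let $P$ be as in Theorem \ref{generic}. Every real system of degree $d$ that is close enough to $P$, and has a center near the origin, is the image of a complex polynomial vector field under a map $z\mapsto z+c\bar z$.
\end{corollary}

\begin{proof}
Choose $d^2+d-1$ small values of $h$ at which the Melnikov functions take arbitrary values. The displacements at these points define a submersion near $P$. Its zero set is a manifold of dimension $(d+1)(d+2)-(d^2+d-1)=2d+3$. This manifold contains every nearby system with a center near the origin, because the return map is analytic.

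The complex polynomial vector fields near $P$ with a center near the origin form a manifold of real dimension $2d+1$. The maps $z\mapsto z+c\bar z$ add the two tangent directions $cR_\flat$. We obtain a submanifold of the zero set of the same dimension, so the two coincide near $P$. \qed
\end{proof}

\section{Breaking a Resonance Produces Further Limit Cycles}\label{resonance}

In this section $P$ is the vector field of Example 2, $a=d-3$, and the index $a+1$ is denoted by $*$. The idea of the proof of Theorem \ref{main} is to trade one Melnikov function for $2a$ others:
\begin{enumerate}
\item the resonance $\mu_1=\dots=\mu_a=\bar\mu_*$ makes the Melnikov function of exactly one perturbation $R_0\in\RR$ vanish, up to real multiples;
\item moving the pseudo-invariants splits the pole of \eqref{H} at $m=-\mu$, which produces double poles in the limit; and
\item double poles cannot be cancelled by any perturbation of $P$ itself.
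\end{enumerate}

\begin{lemma}\label{onedim}
The $R\in\RR$ with $H_{P,R}=0$ form a real line $\R R_0$. For $R_0$ we have $r_j=c_j\bar q_*$, with $c_j\neq0$, for $j=1,\dots,a$.
\end{lemma}

\begin{proof}
By the list of multipliers in Example 2, the only possible entries of a resonant matrix are $c_{00}$, $c_{j*}=c_j$ and $c_{*j}=-\bar c_j$, for $j=1,\dots,a$. Item 2 of Definition \ref{resonant} reads
\[
c_{00}F(0,0)+\sum_{j=1}^ac_jF(z_j,\bar z_*)-\sum_{j=1}^a\bar c_jF(z_*,\bar z_j)=0\qquad\text{for }\deg F\leq a-1 .
\]
Taking $F=(z-z_*)(w-\bar z_*)$ gives $c_{00}=0$. Once this holds, all multiples of this $F$ give no condition. Modulo these multiples, the polynomials of degree at most $a-1$ are spanned by $1$, by $(z-z_*)G(z)$, and by $(w-\bar z_*)\bar G(w)$, with $\deg G\leq a-2$.

The last two families give conjugate conditions, namely $\sum_jc_j(z_j-z_*)G(z_j)=0$. With $A(z)=\prod_{j=1}^a(z-z_j)$, their solutions are
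\[
c_j=\frac{\kappa}{(z_j-z_*)A'(z_j)},\qquad\kappa\in\C .
\]
Finally, $F=1$ requires that $\sum_jc_j=-\kappa/A(z_*)$ be real. This leaves one real line of values of $\kappa$, and Proposition \ref{characterization} completes the proof. \qed
\end{proof}

\begin{theorem}\label{main}
For every $d\geq7$ there is a center \eqref{objects} of cyclicity at least $d^2+3d-9$. In particular, $\MM(d)\geq d^2+3d-9$.
\end{theorem}

\begin{proof}
By Lemma \ref{free}, there is a linear map $v\mapsto\dot P_v$, defined on $\C^a$, such that along $P_\eta=P+\eta\dot P_v$ the derivatives of the multipliers at $\eta=0$ are
\[
\dot\mu_j=v_j,\quad j=1,\dots,a,\qquad\qquad\dot\mu_*=0 .
\]
For small real $\eta$, the polynomial $P_\eta$ is of the form \eqref{objects}. Its zeros are simple, and its multipliers other than $\mu_0$ are non-real. Hence Lemma \ref{taylor} applies to it for all $m\geq1$. In particular, $M_{P,R_0}=0$.

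For $(v,R,\sigma)\in\C^a\oplus\RR\oplus\R$, define
\[
\Psi(v,R,\sigma)=\frac{d}{d\eta}\Big|_{\eta=0}M_{P_\eta,\;R_0+\eta R+\eta\sigma z}
=\lim_{\eta\to0}M_{P_\eta,\;\eta^{-1}R_0+R+\sigma z}.
\]
The map $\Psi$ is real-linear, and its image satisfies the hypothesis of Lemma \ref{count}. We compute its kernel.

The constant term of $\Psi(v,R,\sigma)$ is $-\sigma$. For $m\geq1$, differentiate the formula of Lemma \ref{taylor}. The bracket $\langle\cdot\rangle_m$ depends on $\eta$, but its derivative is applied to $H_{P,R_0}=0$ and drops out. So the coefficient of $h^m$ is $\frac12\langle\dot H(m)\rangle_m$, with the bracket of $P$, where
\[
\dot H=H_{P,R}+\frac{d}{d\eta}\Big|_{\eta=0}H_{P_\eta,R_0}.
\]
This is a rational function of $m$ with values in $W$.

Suppose that $\Psi(v,R,\sigma)=0$. Then $\sigma=0$, and $\dot H=0$ by Proposition \ref{indep}, since $P$ is separated. In $\dot H$, double poles arise only from differentiating the denominators in \eqref{H}. The denominators that vanish at $m=-\mu$ are $m+\mu_j$, for $j=1,\dots,a$, and $m+\bar\mu_*$. Since $\dot\mu_*=0$, Lemma \ref{onedim} shows that the coefficient of $(m+\mu)^{-2}$ in $\dot H$ is
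\[
-\sum_{j=1}^av_jc_j\,q_j(z)\,\bar q_*(w).
\]
The polynomials $q_1,\dots,q_a$ are independent, $\bar q_*\neq0$, and every $c_j\neq0$. Therefore $v=0$. It follows that $\dot P_v=0$ and $H_{P,R}=\dot H=0$, so $R\in\R R_0$.

Thus the kernel of $\Psi$ is one-dimensional, and its image has dimension
\[
2(d-3)+(d^2+d-2)+1-1=d^2+3d-8 .
\]
By Lemma \ref{count}, the center of $P$ has cyclicity at least $d^2+3d-9$. \qed
\end{proof}

\begin{remark}
For $d\leq6$, the inequality $\MM(d)\geq d^2+3d-9$ follows from the results quoted in the introduction, so it holds in every degree $d\geq2$.
\end{remark}

\begin{remark}
The proof works for almost every admissible $\tau$, and it makes no use of the two real parameters $\re\tau$ and $\im\tau$. If each of them could be made to yield one more limit cycle at special values of $\tau$, the bound would be Gin\'e's number $d^2+3d-7$. We have not proved that such values exist.
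\end{remark}

\end{document}
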